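\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\bary}{bar}

\title[Cubes and $1$-complemented subspaces in finite free spaces]{Cubes in Lipschitz-free spaces over finite metric spaces:\\ the number of points, and the $1$-complemented subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haller proved that for every $n$ there is a finite metric space $M$ whose Lipschitz-free space $\F(M)$ contains $\ell_\infty^n$ isometrically. He asked for the growth of the least size $m(n)$ of such a space, for which the known bounds were $2^{n-1}\le m(n)\le(2^{n-1}+4)^n$. We prove that
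\[
(c\,2^n/n)^n\le m(n)\le (C\,2^n/\sqrt n)^n,
\]
so that $\log_2m(n)=n^2-\Theta(n\log n)$. We also determine all normed spaces isometric to a $1$-complemented subspace of $\F(M)$ for some finite $M$. They are the polyhedral spaces whose vertex directions are algebraic in a suitable basis. Finally, we show that $30\le m(5)\le34$.
\end{abstract}

\maketitle

\section{Introduction}

All normed spaces are real. For a finite metric space $(M,\rho)$ we identify the Lipschitz-free (or transportation cost) space $\F(M)$ with the space of signed measures on $M$ of total mass zero, with the norm
\[
\|\mu\|=\min\Big\{\sum_jc_j\rho(x_j,y_j):\ \mu=\sum_jc_j(\delta_{y_j}-\delta_{x_j}),\ c_j>0\Big\}.
\]
Let $m(n)$ be the least $|M|$ for which $\F(M)$ contains a linear isometric copy of $\ell_\infty^n$.

\subsection*{Previous results}
Khan, Mim and Ostrovskii \cite{KMO} showed that $m(3)$ and $m(4)$ are finite and asked about $n\ge5$. Simpler examples for $n=3,4$ are in \cite{DKO}. Haller \cite{H} proved that $m(n)$ is finite for every $n$. Thus every finite-dimensional polyhedral space embeds isometrically in some $\F(M)$ with $M$ finite, and $\ell_\infty^n$ embeds as a $1$-complemented subspace. The best general bounds known to us are those of \cite[Section~3]{H}:
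\[
2^{n-1}\le m(n)\le(2^{n-1}+4)^n .
\]
The lower bound adapts an argument of Ostrovska and Ostrovskii \cite{OO}, and it is attained for $n=3$ and $n=4$. Haller leaves open the growth of $m(n)$ and the existence of simpler constructions for $n\ge5$.

\subsection*{New results}
Our main result determines $\log m(n)$ asymptotically, together with the order of the second term.

\begin{maintheorem}\label{A}
There are absolute constants $c,C>0$ such that, for all $n\ge1$,
\[
\Big(\frac{c\,2^n}{n}\Big)^n\le m(n)\le\Big(\frac{C\,2^n}{\sqrt n}\Big)^n .
\]
Equivalently, $n^2-n\log_2n-O(n)\le\log_2m(n)\le n^2-\frac12n\log_2n+O(n)$.
\end{maintheorem}

The substance of Theorem~\ref{A} is the lower bound, which rises from $2^{n-1}$ to $2^{(1-o(1))n^2}$. The upper bound improves Haller's by a factor $n^{(1/2-o(1))n}$; it comes from his construction with a better count of lattice points. We do not determine the coefficient of $n\log_2 n$.

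The second result extends Haller's $1$-complemented embedding from $\ell_\infty^n$ to the largest possible class of spaces.

\begin{maintheorem}\label{B}
For a finite-dimensional normed space $X\ne\{0\}$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is isometric to a $1$-complemented subspace of $\F(M)$ for some finite metric space $M$.
\item[(ii)] $X$ is polyhedral and has a basis in which every vertex of the unit ball is a real multiple of a vector whose coordinates are algebraic numbers.
\end{enumerate}
When they hold, $M$ can be chosen to be a subset of $X$.
\end{maintheorem}

For example, let $\tau\in\R\setminus\{0,1\}$. Consider the norm on $\R^2$ whose unit ball is the octagon inscribed in the unit circle with vertices on the lines spanned by $(1,0)$, $(0,1)$, $(1,1)$ and $(1,\tau)$. By \cite{H} this space always embeds isometrically in a free space over a finite metric space. Since the cross-ratio of the four lines does not depend on the basis, it has a $1$-complemented copy in such a space if and only if $\tau$ is algebraic.

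In the first open dimension, the general bounds above give $16\le m(5)\le20^5$.

\begin{maintheorem}\label{C}
$30\le m(5)\le34$.
\end{maintheorem}

In Section~\ref{sec:lift} we show that a copy of $\ell_\infty^n$ in $\F(M)$ yields at most $|M|$ nonzero vectors which meet every closed chamber of the arrangement of hyperplanes $\theta^\perp$, $\theta\in\{-1,1\}^n$. In Section~\ref{sec:pierce} we bound the size of such a set from below. Section~\ref{sec:upper} gives the upper bound, and Sections~\ref{sec:alg} and~\ref{sec:five} prove Theorems~\ref{B} and~\ref{C}.

\section{Liftings and chambers}\label{sec:lift}

A map $g\colon M\to M'$ induces a linear map $g_*\colon\F(M)\to\F(M')$ by $\delta_x\mapsto\delta_{g(x)}$. It has norm at most $1$ if $g$ is $1$-Lipschitz. If $M$ is a finite subset of a normed space $X$, the barycentre map
\[
\bary\colon\F(M)\to X,\qquad \bary\mu=\sum_{x\in M}\mu(x)\,x,
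\]
has norm at most $1$. Following the terminology of Godefroy and Kalton \cite{GK}, we call a linear map $U\colon X\to\F(M)$ a \emph{lifting on $M$} if $\|U\|\le1$ and $\bary\circ\, U=\mathrm{Id}_X$. In that case $U$ is an isometric embedding and $U\circ\bary$ is a norm-one projection onto its range. The converse is standard.

\begin{lemma}\label{lem:reduce}
Let $M$ be finite and let $\F(M)$ contain a $1$-complemented isometric copy of $X$. Then $X$ has a lifting on a set $M'\subset X$ with $|M'|\le|M|$. For $X=\ell_\infty^n$, complementation is automatic.
\end{lemma}

\begin{proof}
There are contractions $J\colon X\to\F(M)$ and $P\colon\F(M)\to X$ with $PJ=\mathrm{Id}_X$. For $X=\ell_\infty^n$, one obtains $P$ by applying the Hahn--Banach theorem to each coordinate functional. Fix $x_0\in M$ and put $g(x)=P(\delta_x-\delta_{x_0})$. Then $g$ is $1$-Lipschitz and $\bary\circ\, g_*=P$. So $g_*J$ is a lifting on $M'=g(M)$.
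\end{proof}

\begin{lemma}\label{lem:parallel}
Let $U$ be a lifting on $M\subset X$ and let $v$ be an extreme point of the unit ball of $X$. Then
\begin{equation}\label{eq:parallel}
Uv=\sum_jc_j(\delta_{x_j+t_jv}-\delta_{x_j}),\qquad\sum_jc_jt_j=1,
\end{equation}
where $c_j,t_j>0$ and $x_j,\ x_j+t_jv\in M$.
\end{lemma}

\begin{proof}
Take an optimal representation $Uv=\sum_jc_j(\delta_{y_j}-\delta_{x_j})$ with $t_j:=\|y_j-x_j\|>0$. Then $\sum_jc_jt_j=\|Uv\|=1$. Taking barycentres expresses $v$ as the convex combination $\sum_jc_jt_j\,(y_j-x_j)/t_j$ of unit vectors. Hence $y_j-x_j=t_jv$ for every $j$.
\end{proof}

Elements of $\{-1,1\}^n$ are called \emph{sign vectors}. A \emph{chamber} is a connected component of the complement in $\R^n$ of the hyperplanes $\theta^\perp$, where $\theta$ runs over the sign vectors. A subset of $\R^n\setminus\{0\}$ is \emph{piercing} if it meets the closure of every chamber.

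\begin{lemma}\label{lem:pierce}
There is a piercing set with at most $m(n)$ elements.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduce}, $\ell_\infty^n$ has a lifting $U$ on a set $M\subset\R^n$ with $|M|\le m(n)$. Write
\[
Uy=\sum_{x\in M}\langle a_x,y\rangle\,\delta_x,\qquad a_x\in\R^n,
\]
and let $S=\{x\in M:a_x\ne0\}$, which is nonempty. We claim that $\{a_x:x\in S\}$ is piercing.

Let $\xi$ lie in a chamber, and let $x$ maximise $\langle\xi,\cdot\rangle$ on $S$. Let $\theta$ be a sign vector with $\langle\xi,\theta\rangle>0$. The half-line $H=\{x+t\theta:t\ge0\}$ meets $S$ only at $x$, so $(U\theta)(H)=\langle a_x,\theta\rangle$. In \eqref{eq:parallel} with $v=\theta$, if $x_j\in H$ then $x_j+t_j\theta\in H$. Hence $(U\theta)(H)\ge0$. Thus $\langle a_x,\theta\rangle\ge0$ whenever $\langle\xi,\theta\rangle>0$, which says that $a_x$ lies in the closure of the chamber of $\xi$.
\end{proof}

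\section{Piercing sets are large}\label{sec:pierce}

Let $E$ be the set of sign vectors with first coordinate $1$, and put
\[
N=|E|=2^{n-1},\qquad\Gamma=\binom N{n-1}.
\]
In this section $n$ is sufficiently large and all constants are absolute.

\begin{theorem}\label{thm:pierce}
Every piercing set has at least $2^{-O(n)}\,\Gamma$ elements.
\end{theorem}

Since $\Gamma\ge(N/(n-1))^{n-1}\ge2^{(n-1)^2}n^{-n}$, this theorem and Lemma~\ref{lem:pierce} give the lower bound in Theorem~\ref{A}. The remaining small values of $n$ are covered by decreasing $c$.

The chambers correspond to threshold functions of $n-1$ variables, and Zuev \cite{Zu} showed that there are $2^{(1-o(1))n^2}$ of them. Counting chambers is not enough, however: the single vector $(1,1,0,\dots,0)$ already lies in the closures of $2^{(1-o(1))n^2}$ chambers. We show that at least half of the chambers have no highly degenerate vector in their closure.

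\subsection{Tools}
We use four known results.

\smallskip\noindent
\textbf{(T1)} (Erd\H os \cite{Er}.) If $t\in\R^j$ has no zero coordinate and $\varepsilon$ is uniform in $\{-1,1\}^j$, then $\mathbb P(\langle t,\varepsilon\rangle=z)\le j^{-1/2}$ for every $z\in\R$.

\smallskip\noindent
\textbf{(T2)} (Kahn, Koml\'os and Szemer\'edi \cite[main theorem and Corollary~4]{KKS}, extending Odlyzko \cite{Od}.) There is an integer $d\ge2$ with the following property. Choose $n-d$ sign vectors in $\R^n$ uniformly and independently. They are linearly independent with probability $1-o(1)$. The probability that their span contains a sign vector other than these vectors and their negatives is $O(n^3(3/4)^n)$. We fix this $d$.

\smallskip\noindent
\textbf{(T3)} (Beck \cite{Be}; see also \cite{Do}.) There are $\beta,\gamma>0$, depending only on $d$, such that every finite set $S\subset\R^d$ either has at least $\beta|S|$ points on an affine hyperplane or spans at least $\gamma|S|^d$ affine hyperplanes. By choosing an affine chart containing $S$, the same holds in real projective $d$-space.

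\smallskip
The last tool needs some notation. Let $B\subset E$ be linearly independent. An \emph{extra point} of $B$ is an element $e\in(E\cap\spn B)\setminus B$. Its \emph{support} $S_B(e)$ is the set of elements of $B$ with nonzero coefficient in the expansion of $e$. Given a linear order on $E$, call $B$ an \emph{nbc set} (no broken circuit) if no extra point precedes all elements of its support. Let $i(B)$ be the number of $b\in B$ that precede every extra point $e$ with $b\in S_B(e)$.

A \emph{flat} is a set $Y\subset E$ with $Y=E\cap\spn Y$. Let $r(Y)$ be the number of regions into which the hyperplanes $e^\perp$, $e\in Y$, cut $\R^n$. In particular, $r(E)$ is the number of chambers.

\smallskip\noindent
\textbf{(T4)} For every flat $Y$ and every linear order on $E$,
\[
r(Y)=\#\{\text{nbc sets contained in }Y\}=\sum_{\substack{B\subset Y\text{ nbc}\\ \spn B=\spn Y}}2^{i(B)}.
\]
Indeed, by Zaslavsky's theorem \cite{Za}, $r(Y)$ is the value at $(2,0)$ of the Tutte polynomial of $Y$. The two formulas are Whitney's broken-circuit theorem and the expansion of the Tutte polynomial by basis activities; see \cite{Bj}.

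\smallskip
We also use two elementary facts. First, a $j$-dimensional subspace contains at most $2^j$ sign vectors, since it projects injectively to some $j$ coordinates. Second, $k\le n$ independent uniform sign vectors are pairwise nonparallel with probability $1-o(1)$, and conditionally on this they determine a uniform $k$-subset of $E$. So an upper bound for the probability of a sign-invariant event also bounds, up to a factor $2$, the corresponding proportion of $k$-subsets of $E$.

Let $\cB$ be the family of linearly independent $(n-1)$-subsets of $E$.

\subsection{The number of chambers}
We need $r(E)$ up to a constant factor. Asymptotic formulas sharper than the next lemma are given by Irmatov \cite{Ir} and Xie \cite{Xie}. We include a short proof of what we need, so that the argument depends only on (T1)--(T4).

\begin{lemma}\label{lem:many}
There is a constant $\kappa>0$ such that $r(E)\ge\kappa\Gamma$.
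\end{lemma}

\begin{proof}
Call a subset of $E$ \emph{free} if it is linearly independent and has no extra point. Subsets of free sets are free. Put $k=n-d-1$. All but a proportion $o(1)$ of the $k$-subsets $J\subset E$ have the following two properties.
\begin{enumerate}
\item[(a)] The set $S_J=\{e\in E\setminus J: J\cup\{e\}\text{ is free}\}$ has at least $N/2$ elements.
\item[(b)] Every linear hyperplane containing $J$ has fewer than $\beta N/2$ elements of $E$.
\end{enumerate}
For (a) this follows from (T2) and Markov's inequality. If (b) fails, then by (T1) a normal to the hyperplane has $j\le4/\beta^2$ nonzero coordinates. The restrictions of the vectors of $J$ to these coordinates span a proper subspace of $\R^j$. There are $n^{O(1)}$ choices of coordinates and $O(1)$ proper subspaces of $\R^j$ spanned by sign vectors, each containing at most half of the sign vectors. So (b) fails for a proportion at most $n^{O(1)}2^{-k}$.

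Fix $J$ satisfying (a) and (b); it is free. The elements of $S_J$ give distinct points in the projective space of $\R^n/\spn J$, which has dimension $d$. By (T3), at least $\gamma(N/2)^d$ linear hyperplanes of $\R^n$ contain $J$ and are spanned by elements of $E$. Each $e\in E\setminus J$ lies on at most $N^{d-1}$ of them, because such a hyperplane is spanned by the independent set $J\cup\{e\}$ and $d-1$ further elements of $E$. So on average these hyperplanes contain at most $2^d/\gamma$ elements of $E\setminus J$, and at least half of them contain at most $s=\lceil2^{d+1}/\gamma\rceil$. Hence $J$ is contained in at least $\frac\gamma2(N/2)^d$ sets $B\in\cB$ with at most $s$ extra points.

Now let $J$ vary. Since $\Gamma\binom{n-1}k=\binom Nk\binom{N-k}d\le\binom NkN^d$, the number of $B\in\cB$ with at most $s$ extra points is at least
\[
\frac12\binom Nk\cdot\frac\gamma2\Big(\frac N2\Big)^d\Big/\binom{n-1}k\ \ge\ 2^{-d-2}\gamma\,\Gamma .
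\]
For such a $B$, select one element from the support of each extra point. In a uniformly random order on $E$, all selected elements precede all extra points with probability at least $\binom{2s}s^{-1}\ge4^{-s}$, and then $B$ is an nbc set. Taking expectations in (T4) gives $r(E)\ge4^{-s}2^{-d-2}\gamma\,\Gamma$.
\end{proof}

\subsection{Hyperplanes containing many sign vectors}
Call an extra point of $B\in\cB$ \emph{short} if its support has at most $2n/3$ elements. The first step of the next proof is the row-exposure argument of Odlyzko \cite{Od}.

\begin{lemma}\label{lem:short}
There is a constant $L_0$ such that at most $n^{O(1)}(27/64)^n\,\Gamma$ sets $B\in\cB$ have more than $L_0n$ short extra points.
\end{lemma}

\begin{proof}
Consider a uniformly random $n\times(n-1)$ sign matrix. When its columns are linearly independent, they determine up to signs a set $B\in\cB$. Both events below include this independence. Put $h=2^{32}$.

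\emph{Event 1: some extra point $e$ has support of size $j$ with $h\le j\le2n/3$.} Choose the $j$ columns of the support, $j$ rows on which these columns form an invertible matrix, and the values of $e$ on these rows. In total there are at most $8^n$ choices. For a fixed choice, the entries in these rows determine the coefficients of $e$, which must all be nonzero. By (T1), each of the other $n-j\ge n/3$ rows independently produces a value in $\{-1,1\}$ with probability at most $2h^{-1/2}=2^{-15}$. So Event~1 has probability at most $8^n2^{-5n}=4^{-n}$.

\emph{Event 2: there are three extra points whose supports $S_1,S_2,S_3$ have size less than $h$, and each of $S_1$, $S_2\setminus S_1$, $S_3\setminus(S_1\cup S_2)$ has at least two elements.} The nonzero coefficients of each such point solve an invertible linear system of order less than $h$ with entries and right-hand side $\pm1$. So there are only $n^{O(1)}$ possible triples of coefficient vectors $t^1,t^2,t^3\in\R^{n-1}$. Fix one triple. Every row $\varepsilon$ must satisfy $\langle t^l,\varepsilon\rangle\in\{-1,1\}$ for $l=1,2,3$. Expose the entries of $\varepsilon$ in $S_1$, then in $S_2\setminus S_1$, then in $S_3\setminus(S_1\cup S_2)$. At stage $l$, condition also on all but two of the new entries. The four choices for these two entries give at least three distinct values of $\langle t^l,\varepsilon\rangle$, so the $l$th condition has conditional probability at most $3/4$. Thus Event~2 has probability at most $n^{O(1)}(3/4)^{3n}$.

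Suppose that the columns are independent and neither event occurs. Then all short extra points have supports of size less than $h$. Start with $G=\emptyset$. As long as some short extra point has at least two elements of its support outside $G$, add that support to $G$. This happens at most twice, so at the end $|G|\le2h$. Every short extra point now lies in $\spn(G\cup\{b\})$ for some $b\in B$. Hence there are at most $2^{2h+1}n$ of them, and we take $L_0=2^{2h+1}$.
\end{proof}

\begin{lemma}\label{lem:heavy}
Fix $L\ge L_0+4$, and call a flat $Y$ \emph{heavy} if $\dim\spn Y=n-1$ and $|Y|>Ln$. Then
\[
\sum_{Y\text{ heavy}}r(Y)\le\Big(\frac{2^d}{L-1}+o(1)\Big)\Gamma .
\]
\end{lemma}

\begin{proof}
Order $E$ uniformly at random, and for $B\in\cB$ put
\[
w(B)=\mathbb E\big[2^{i(B)}\mathbf 1_{\{B\text{ is nbc}\}}\big].
\]
By (T4), the sum in the lemma equals $\sum w(B)$, taken over those $B\in\cB$ for which $E\cap\spn B$ is heavy. Each such $B$ has more than $(L-1)n$ extra points.

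We first prove an estimate for $w(B)$. Suppose that $F$ is a set of at least $3n$ extra points of $B$, and that $|B\setminus S_B(e)|\le q$ for all $e\in F$. Then
\begin{equation}\label{eq:w}
w(B)\le 2^{q+2}\,\frac n{|F|}.
\end{equation}
To see this, let $e$ be the first element of $F$, and let $\tau$ be the number of elements of $B$ preceding $e$. If $\tau=0$, then $B$ is not nbc. An element counted by $i(B)$ either precedes $e$ or lies outside $S_B(e)$, so $i(B)\le\tau+q$. Finally, $\tau\ge j$ means that the first $j$ elements of $B\cup F$ lie in $B$, which has probability at most $(n/|F|)^j$. Therefore
\[
w(B)\le2^q\sum_{j\ge1}2^j\,\mathbb P(\tau=j)
=2^q\Big(2\,\mathbb P(\tau\ge1)+\sum_{j\ge2}2^{j-1}\mathbb P(\tau\ge j)\Big)
\le2^q\frac n{|F|}\Big(2+\sum_{j\ge1}\Big(\frac23\Big)^j\Big),
\]
which is \eqref{eq:w}.

Now divide the sets $B$ in the sum into three classes.

\emph{Class 1: every extra point has support of size greater than $n-d$.} Apply \eqref{eq:w} with $F$ the set of all extra points and $q=d-2$. This gives $w(B)\le2^d/(L-1)$, so the class contributes at most $2^d\Gamma/(L-1)$.

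\emph{Class 2: $B$ is not in Class~1 and has at most $L_0n$ short extra points.} Some $(n-d)$-subset of $B$ has an extra point. By (T2) and a union bound over the $\binom{n-1}{d-1}$ such subsets, the class has at most $n^{O(1)}(3/4)^n\Gamma$ members. At least $(L-1-L_0)n\ge3n$ extra points are not short. Applying \eqref{eq:w} to them with $q=n/3$ gives $w(B)\le2^{n/3+1}$. Since $2^{1/3}\cdot\frac34<1$, the class contributes $o(\Gamma)$.

\emph{Class 3: the remaining sets.} These have more than $L_0n$ short extra points. Use the trivial bound $w(B)\le2^n$ and Lemma~\ref{lem:short}. Since $2\cdot\frac{27}{64}<1$, this class also contributes $o(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pierce}]
By Lemma~\ref{lem:heavy} we can fix $L$ so that $\sum_{Y\text{ heavy}}r(Y)\le\kappa\Gamma/4$ for large $n$.

Let $a$ belong to a piercing set. The polyhedral cone
\[
K_a=\{\xi:\ \langle\xi,\theta\rangle\ge0\text{ for all sign vectors $\theta$ with }\langle a,\theta\rangle\ge0\}
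\]
contains $a\ne0$, contains no line, and is contained in every closed chamber that contains $a$. Replace $a$ by the Euclidean unit vector $v$ on an extreme ray of $K_a$. Doing this for every $a$ gives a piercing set, no larger than the original one, in which every $v$ has the property that the flat $Y_v=E\cap v^\perp$ spans $v^\perp$.

If the closure of a chamber contains $v$, then its signs on $E\setminus Y_v$ are those of $v$. So $v$ lies in at most $r(Y_v)$ closed chambers. Each flat arises from at most two unit vectors. Thus the vectors $v$ with $Y_v$ heavy lie in at most $\kappa\Gamma/2$ closed chambers altogether. By Lemma~\ref{lem:many}, at least $\kappa\Gamma/2$ chambers remain. Every other $v$ lies in at most $r(Y_v)\le2^{|Y_v|}\le2^{Ln}$ closed chambers. So the piercing set has at least $2^{-Ln-1}\kappa\,\Gamma$ elements.
\end{proof}

\section{The upper bound}\label{sec:upper}

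The following lemma is Haller's averaging construction \cite{H}, a box spline construction, stated for an arbitrary set of lattice vectors. It involves no metric.

\begin{lemma}\label{lem:spline}
Let $W\subset\Z^m$ be finite, and let $Z=[-1,1]^m+\sum_{w\in W}[0,w]$. There is a linear map $V$ from $\R^m$ to the signed measures of total mass zero on $Z\cap\Z^m$ such that, for every $w\in W$, the measure $Vw$ is a convex combination of measures $\delta_{a+w}-\delta_a$ with $a,a+w\in Z\cap\Z^m$.
\end{lemma}

\begin{proof}
Let $f_0(x)=\prod_i\cos^2(\pi x_i/2)$ on $[-1,1]^m$ and $f_0=0$ elsewhere. This function is nonnegative, compactly supported and $C^1$, and $\sum_{a\in\Z^m}f_0(x+a)=1$ for all $x$. The commuting operators $A_wf(x)=\int_0^1f(x-tw)\,dt$ preserve these four properties. Put
\[
\psi=\Big(\prod_{w\in W}A_w\Big)f_0,\qquad
\varphi_w=\Big(\prod_{w'\in W\setminus\{w\}}A_{w'}\Big)f_0,\qquad
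Vy=-\sum_{a\in\Z^m}\partial_y\psi(a)\,\delta_a,
\]
where $\partial_y$ is the directional derivative. Then $V$ is linear and $Vy$ is supported in $Z$. Differentiating $\sum_a\psi(x+a)=1$ shows that $Vy$ has mass zero. From $\psi=A_w\varphi_w$ we get $\partial_w\psi(x)=\varphi_w(x)-\varphi_w(x-w)$, so
\[
Vw=\sum_{a\in\Z^m}\varphi_w(a)(\delta_{a+w}-\delta_a).
\]
The coefficients are nonnegative and sum to $1$, and $\varphi_w(a)\ne0$ implies $a,a+w\in Z$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{A}]
Apply the lemma with $m=n$ and $W=E$, and give $M=Z\cap\Z^n$ the metric of $\ell_\infty^n$. For $\theta\in E$ we have $\|V\theta\|\le1$ and $\bary V\theta=\theta$. The unit ball of $\ell_\infty^n$ is the convex hull of $\pm E$, so $V$ is a lifting and $m(n)\le|M|$.

Let $z$ be the centre of $Z$. For a Euclidean unit vector $\xi$ we have $\sum_{\theta\in E}\langle\xi,\theta\rangle^2=N$. By the Cauchy--Schwarz inequality,
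\[
\max_{x\in Z}\langle\xi,x-z\rangle=\|\xi\|_1+\frac12\sum_{\theta\in E}|\langle\xi,\theta\rangle|\le\sqrt n+\frac N2 .
\]
So the unit cubes centred at the points of $M$ lie in a Euclidean ball of radius $N/2+\frac32\sqrt n$. The Euclidean unit ball has volume at most $(2\pi\mathrm e/n)^{n/2}$. Hence
\[
m(n)\le\Big(\frac{2\pi\mathrm e}n\Big)^{n/2}\Big(2^{n-2}+\frac32\sqrt n\Big)^n\le\Big(\frac{C\,2^n}{\sqrt n}\Big)^n.\qedhere
\]
\end{proof}

\begin{remark}
The exponent $n^2$ is specific to exact isometry. Let $\mu_i^s$ be the uniform probability measure on the facet $\{x_i=s\}$ of $[0,1]^n\subset\ell_\infty^n$. The measure $\sum_iy_i(\mu_i^1-\mu_i^0)$ acts on smooth functions by $f\mapsto\int_{[0,1]^n}\partial_yf$, so its transportation norm is $\|y\|_\infty$. This is the Godefroy--Kalton lifting \cite{GK}. Moving all mass to nearest points of the grid $\{0,\frac1k,\dots,1\}^n$ changes this measure by at most $(n/k)\|y\|_\infty$ in norm. So, for $0<\varepsilon<1$, a $(1+\varepsilon)$-isomorphic copy of $\ell_\infty^n$ needs at most $(Cn/\varepsilon)^n$ points.
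\end{remark}

\section{Proof of Theorem~\ref{B}}\label{sec:alg}

Let $n=\dim X$.

\subsection*{(i) implies (ii)}
The argument uses discontinuous additive maps of $\R$, in the spirit of Dehn's theorem on tiling rectangles by squares.

By Lemma~\ref{lem:reduce}, $X$ has a lifting $U$ on a finite set $M\subset X$. By Lemma~\ref{lem:parallel}, every extreme point of the unit ball is parallel to a difference of two points of $M$. So $X$ is polyhedral.

Choose a nonzero vector on each line spanned by a vertex. Label these vectors $b_1,\dots,b_n$, $v_1,\dots,v_q$, so that $b_1,\dots,b_n$ is a basis, and write $v_j=\sum_iv_{ij}b_i$. Form the bipartite graph in which $b_i$ is adjacent to $v_j$ when $v_{ij}\ne0$, and choose a spanning tree in each component. Rescaling the vectors one at a time, moving outwards from a root of each tree, we arrange that $v_{ij}=1$ on all tree edges. We show that all $v_{ij}$ are now algebraic.

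Let $D\colon\R\to\R$ be a derivation, that is, an additive map with $D(st)=sD(t)+tD(s)$. In particular $D(1)=0$. Let $D$ act on $X$ coordinatewise in the basis $(b_i)$, and define
\[
\Phi y=\sum_{x\in M}(Uy)(x)\,Dx .
\]
The map $\Phi\colon X\to X$ is $\R$-linear, since the $Dx$ are fixed vectors. After rescaling $c_j$ and $t_j$, the two identities in \eqref{eq:parallel} hold for any nonzero multiple $v$ of a vertex. For such a $v$,
\[
\Phi v=\sum_jc_jD(t_jv)=Dv+\Big(\sum_jc_jD(t_j)\Big)v .
\]
As $Db_i=0$, there are real numbers $\alpha_i,\gamma_j$ with $\Phi b_i=\alpha_ib_i$ and $\Phi v_j=Dv_j+\gamma_jv_j$. Comparing coordinates gives
\[
D(v_{ij})=(\alpha_i-\gamma_j)v_{ij}.
\]
On a tree edge this says that $\alpha_i=\gamma_j$. Hence $\alpha_i=\gamma_j$ whenever $b_i$ and $v_j$ lie in the same component, and so $D(v_{ij})=0$ for all $i,j$.

If $t\in\R$ is transcendental, there is a derivation of $\R$ with $D(t)=1$. Indeed, include $t$ in a transcendence basis of $\R$ over $\Q$, take $\partial/\partial t$ on the field generated by this basis, and extend it to $\R$, which is a separable algebraic extension of that field. Therefore every $v_{ij}$ is algebraic.

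\subsection*{(ii) implies (i)}
Identify $X$ with $\R^n$ by the given basis. There are a number field $K=\Q(\alpha)\subset\R$ and a finite set $\mathcal V\subset K^n\setminus\{0\}$ such that the unit ball of $X$ is the convex hull of the vectors $\pm v/\|v\|$, $v\in\mathcal V$. In general $\mathcal V$ does not lie in a lattice, so we pass to a higher dimension.

Let $f\in\Q[T]$ be the minimal polynomial of $\alpha$, and let $\cA=\R[T]/(f)$. Let $p\colon\cA\to\R$ be evaluation at $\alpha$. For $k\in K$, let $\widetilde k\in\cA$ be the class of any rational polynomial with value $k$ at $\alpha$. The map $k\mapsto\widetilde k$ is a ring homomorphism and $p(\widetilde k)=k$. Its image is the dense set of points of $\cA$ with rational coordinates in the basis $1,T,\dots,T^{\deg f-1}$.

Let $\eta\in\cA$ be the class of the real polynomial $f(T)/\big((T-\alpha)f'(\alpha)\big)$. Then $p(\eta)=1$ and $(T-\alpha)\eta=0$, so
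\begin{equation}\label{eq:eta}
g\eta=p(g)\eta\qquad(g\in\cA).
\end{equation}
The point $\eta$ lies in the open half-space $\{p>0\}$. It is therefore a convex combination of finitely many rational points of that half-space:
\[
\eta=\sum_jc_j\widetilde{\omega_j},\qquad c_j>0,\quad\omega_j\in K,\quad\omega_j>0 .
\]
Applying $p$ gives $\sum_jc_j\omega_j=1$.

Extend $p$ and the tilde coordinatewise to $\cA^n$ and $K^n$. Define the $\R$-linear map $\lambda\colon\R^n\to\cA^n$ by $\lambda y=(y_1\eta,\dots,y_n\eta)$. For $v\in K^n$, \eqref{eq:eta} gives
\begin{equation}\label{eq:lambda}
\lambda v=(\widetilde{v_1}\eta,\dots,\widetilde{v_n}\eta)=\sum_jc_j\,\widetilde{\omega_jv}.
\end{equation}
The finite set $W$ of all vectors $\widetilde{\omega_jv}$ with $v\in\mathcal V$ consists of rational vectors. After clearing denominators we may identify $\cA^n$ linearly with $\R^m$ so that $W\subset\Z^m$. Take $V$ and $Z$ from Lemma~\ref{lem:spline}, and put
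\[
M=p(Z\cap\Z^m)\subset X,\qquad U=p_*V\lambda\colon X\to\F(M).
\]
For $v\in\mathcal V$, the measure $p_*V(\widetilde{\omega_jv})$ is a convex combination of measures $\delta_{x+\omega_jv}-\delta_x$ with both points in $M$. By \eqref{eq:lambda},
\[
\bary Uv=\sum_jc_j\omega_jv=v,\qquad\|Uv\|\le\sum_jc_j\omega_j\|v\|=\|v\| .
\]
By linearity and convexity, $U$ is a lifting on $M$. This proves (i), with $M\subset X$. \qed

\section{Proof of Theorem~\ref{C}}\label{sec:five}

\subsection*{Upper bound}
Let $e_1,\dots,e_4$ be the standard basis of $\R^4$. Let $M\subset\ell_\infty^5$ consist of the following $34$ points, with weights $\omega(x)$:
\begin{itemize}
\item the $16$ points $(\varepsilon,0)$ with $\varepsilon\in\{-1,1\}^4$, each of weight $2$;
\item the $16$ points $(\pm2e_i,\pm1)$, with independent signs, each of weight $1$;
\item the $2$ points $(0,\pm1)$, each of weight $4$.
\end{itemize}
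Define
\[
Uy=\frac1{48}\sum_{x\in M}\omega(x)\,(x_1y_1+x_2y_2+x_3y_3+x_4y_4+2x_5y_5)\,\delta_x .
\]
This measure has mass zero by the symmetry $x\mapsto-x$. Put $\mathbf 1=(1,1,1,1)$ and $\theta=(\mathbf 1,1)$. The nonzero coefficients of $48\,U\theta$ are listed below, where $i=1,\dots,4$.
\[
\begin{array}{c|c||c|c}
x&\text{coefficient}&x-\theta&\text{coefficient}\\\hline
(\mathbf 1,0)&8&(0,-1)&-8\\
(0,1)&8&(-\mathbf 1,0)&-8\\
(\mathbf 1-2e_i,0)&4&(-2e_i,-1)&-4\\
(2e_i,1)&4&(2e_i-\mathbf 1,0)&-4
\end{array}
\]
The positive coefficients sum to $48$, so $U\theta$ is a convex combination of measures $\delta_x-\delta_{x-\theta}$. Hence $\|U\theta\|\le1$ and $\bary U\theta=\theta$. The construction is invariant under sign changes of coordinates, so the same holds for every sign vector. Thus $U$ is a lifting and $m(5)\le34$.

\subsection*{Lower bound}
By Lemma~\ref{lem:pierce} it suffices to show that a piercing set in $\R^5$ has at least $30$ elements. For a sign vector $\sigma$ and $a\in\R^5$, put $w_l=\sigma_la_l$ and $s=\frac12\sum_lw_l$. Define the cones
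\begin{align*}
P(\sigma,i)&=\{a:\ w_i\le s,\ \ w_i+w_l\ge s\text{ for }l\ne i\},\\
R(\sigma,\{i,j\})&=\{a:\ w_i+w_j\ge s,\ \ w_i+w_l\le s\text{ and }w_j+w_l\le s\text{ for }l\ne i,j\}\qquad(i\ne j).
\end{align*}
Each inequality has the form $\langle a,\theta\rangle\ge0$ for a sign vector $\theta$. The inequalities hold strictly when $w$ is a suitable permutation of $(3,1,1,1,1)$ or $(2,2,1,1,1)$, respectively. So each cone contains a closed chamber and meets every piercing set.

Give each of the $160$ cones $P$ weight $1/48$ and each of the $320$ cones $R$ weight $1/12$. The total weight is $30$. It remains to show that the cones containing a given $a\ne0$ have total weight at most $1$.

In $P(\sigma,i)$ we have $w_l\ge s-w_i\ge0$ for $l\ne i$. Summing the four inequalities $w_i+w_l\ge s$ gives $3w_i\ge2s\ge2w_i$, so $w_i\ge0$; and $w_i>0$ when $a\neq0$, since then $s>0$. In $R(\sigma,\{i,j\})$, if $l,l',l''$ are the other three indices, then
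\[
w_l=2s-(w_i+w_{l'})-(w_j+w_{l''})\ge0,\qquad w_i\ge s-w_j\ge w_l,
\]
and similarly $w_j\ge w_l$. Thus in all cases $w_l=|a_l|$ for every $l$. In a cone $R(\sigma,\{i,j\})$, the coordinates $w_i,w_j$ are two largest ones and are at most $s$.

Let $a$ have exactly $k$ nonzero coordinates. Then $w$ is determined, and there are $2^{5-k}$ possible $\sigma$. We bound the total weight in each case.
\begin{itemize}
\item If $k=5$, it is at most $5/48+10/12<1$.
\item Let $k\in\{3,4\}$. If $a\in P(\sigma,i)$, the presence of a zero coordinate forces $w_i=s$. Then $w_i$ is the unique largest coordinate, and $w_i+w_l>s$ for at least two indices $l\ne i$. So $a$ lies in no cone $R$, and the weight is at most $4/48$. If $a$ lies in no cone $P$, the weight is at most $2^{5-k}\binom k2/12=1$.
\item If $k=2$, it is at most $8\,(2/48+1/12)=1$.
\item If $k=1$, the only nonzero coordinate of $w$ equals $2s$, so $a$ lies in none of the cones.
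\end{itemize}
Hence $m(5)\ge30$. \qed

\end{document}
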